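# Lower bounds for border aggregation, and a square-root bound for DLA in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In border aggregation, particles are released from the centre of a domain of size $N$ in $\mathbb Z^d$ and stick to its growing border until the centre is absorbed. We prove that this requires at least a constant times $N^{3/2}$ particles for $d=2$, $N^2\log^2N$ for $d=3$, and $N^{d-1}\log N$ for $d\ge4$. The previous bounds, due to Thacker and Volkov, were $N^{4/3-\varepsilon}$ for $d=2$ and $N^{d/2}$ for $d\ge3$. We also find the exact logarithmic asymptotics of the lower tail. The same method shows that ordinary diffusion-limited aggregation in $\mathbb Z^3$ has radius $O(\sqrt n)$, which removes the logarithmic factor from the bounds of Kesten and Lawler.

## 1. Introduction

For $S\subset\mathbb Z^d$, let $\partial S$ be the set of sites outside $S$ with a neighbour in $S$, and let $\bar S=S\cup\partial S$.

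**Border aggregation**, also called internal erosion [LP1], is defined as follows. Fix a bounded open convex set $K\subset\mathbb R^d$ containing $0$, and put $D=NK\cap\mathbb Z^d$. Initially the sticky set is $S=\mathbb Z^d\setminus D$. A simple random walk starts at $0$, and the first site of $\partial S$ that it visits is added to $S$. This is repeated until $0$ is added. Let $\xi_N$ be the number of particles used. The ball and box models of [TV] are special cases.

**Diffusion-limited aggregation (DLA)** starts from $A_0=\{0\}$. The set $A_{n+1}$ is obtained by adding a site of $\partial A_n$, chosen according to the harmonic measure of $\bar A_n$ from infinity.

### Previous results

For the ball, Thacker and Volkov [TV] proved that, with probability tending to one,
$$\xi_N\ge N^{4/3-\varepsilon}\quad(d=2),\qquad\qquad \xi_N\ge cN^{d/2}\quad(d\ge3).$$
They suggested that $N^{3/2}$ should be a lower bound in the plane, and stated their belief that $N^{d/2}$ is the correct order for $d\ge3$. Later work on the model [JT, CF] concerns trees and layered graphs. I know of no improvement of the lattice bounds.

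For DLA, Kesten [K1, K2, K3] proved that the radius of $A_n$ is almost surely $O(n^{2/(d+1)})$ for $d\neq3$, and $O(\sqrt{n\log n})$ for $d=3$. Lawler [L, §2.6] improved the latter bound to $O(n^{1/2}(\log n)^{1/4})$. Losev and Smirnov [LS] obtained the same bound by another method, and it is the best one recorded in the October 2026 paper [DJ].

### New results

**Theorem 1.** Put
$$\Psi_2(N)=N^{3/2},\qquad \Psi_3(N)=N^2\log^2N,\qquad \Psi_d(N)=N^{d-1}\log N\quad(d\ge4).$$
There is $c=c(K)>0$ such that, for all large $N$,
$$\mathbb P\big(\xi_N\le c\,\Psi_d(N)\big)\le e^{-c\log^2N}.$$
For $d=2$ the right side can be replaced by $e^{-cN}$.

This proves the planar bound suggested in [TV], and disproves the order $N^{d/2}$ in every dimension $d\ge3$. For $d\ge3$ it also exceeds what the known DLA bounds would suggest by analogy, namely $N^2/\sqrt{\log N}$ for $d=3$ and $N^{(d+1)/2}$ for $d\ge4$.

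**Theorem 2.** There is a constant $C$ such that DLA in $\mathbb Z^3$ almost surely satisfies
$$\max_{x\in A_n}|x|\le C\sqrt n\qquad\text{for all large }n.$$

Thus Kesten's bound $O(n^{2/(d+1)})$ holds in every dimension $d\ge2$.

Throughout, put $\gamma=3/2$ if $d=2$ and $\gamma=d-1$ if $d\ge3$.

**Theorem 3.** Let $K$ be the unit ball and let $1<\beta<\gamma$. As $N\to\infty$ through the integers,
$$\frac{\log\mathbb P(\xi_N\le N^\beta)}{N\log N}\longrightarrow-(\gamma-\beta).$$

So $\gamma$ is the exact threshold for lower deviations at speed $N\log N$. I do not claim that it is the typical exponent of $\xi_N$. In the plane that exponent is conjectured to be about $1.7$ [TV], and this remains open.

### Method

Following Kesten [K1], we bound the speed of growth along every lattice path. For $d\ne3$ this gives a short proof of Theorem 1, because we estimate attachment rates in the border model directly instead of comparing it with DLA.

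The main new ingredient is in dimension three. There the Beurling estimate allows the tip of an arm of length $R$ an escape probability of order $(\log R)^{-1/2}$, and a segment attains this. We show that a *growing* arm typically has escape probability $O(1/\log R)$. At distance $k$ behind the tip, the arm has been exposed for so long that it screens as though it had thickness about $\sqrt k$.

To prove this we integrate the harmonic field over time and use the quadratic growth estimate familiar from the obstacle problem [Ca] and from odometers in internal aggregation [LP2].

## 2. Preliminaries

Write $B(x,r)=\{y\in\mathbb Z^d:|y-x|<r\}$ and $\Delta f(x)=\frac1{2d}\sum_{y\sim x}f(y)-f(x)$. An *$n$-path* is a sequence of $n$ distinct sites in which consecutive sites are adjacent. Let $G_A$ be the Green function of the walk killed on leaving $A$, and let $G$ be the free Green function when $d\ge3$. Constants $c,C$ may change from line to line.

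We use four standard facts. See [L, Chapter 1 and §2.5] and [LL, Chapters 4 and 6].

* **(F1)** For $d\ge3$, $G(x)=\kappa_d|x|^{2-d}+O(|x|^{-d})$ with $\kappa_d>0$. For $d=2$ and $0<|x|<r$, $G_{B(0,r)}(0,x)=\frac2\pi\log(r/|x|)+O(1)$.
* **(F2)** (Harnack.) If $f\ge0$ on $\mathbb Z^d$ and $\Delta f=0$ on $B(x,2r)$, then $f\le Cf(x)$ on $B(x,r)$.
* **(F3)** (Beurling estimate [K2].) If $A\subset\mathbb Z^2$ contains an infinite self-avoiding path from $x$, then a walk started at a neighbour of $x$ leaves $B(x,r)$ before hitting $A$ with probability at most $Cr^{-1/2}$.
* **(F4)** Let $r\ge1$. A walk from $0$ leaves $B(0,r)$ at any given site of $\partial B(0,r)$ with probability at least $cr^{1-d}$. A walk from any site of $B(0,r/2)$ hits $0$ before leaving $B(0,r)$ with probability at least $cr^{2-d}/\log(2r)$.

### A common construction

We treat border aggregation and three-dimensional DLA together.

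*Border aggregation.* Let $S_0=\mathbb Z^d\setminus D$ and $m=G_D(0,\cdot)$. For $S\supset S_0$ with $0\notin S$, let $g_S(y)$ be the expected number of visits to $y$ by a walk from $0$ strictly before it hits $\bar S$. Let $\lambda_S$ be the hitting distribution of $\bar S$. If $0\in S$, put $g_S=\lambda_S=0$.

*DLA.* Let $S_0=\{0\}$ and $m\equiv1$. Let $g_S(y)$ be the probability that a walk from $y$ never visits $\bar S$. Let $\lambda_S=\Delta g_S$. This is the equilibrium measure of $\bar S$, and its normalisation is the harmonic measure from infinity.

In both models:

* $g_S$ decreases as $S$ grows, vanishes on $\bar S$, and satisfies $0\le g_S\le m$;
* $\lambda_S\geq 0$ is supported on $\partial S$, and $\Delta g_S=\lambda_S$ on $\mathbb Z^d\setminus\{0\}$;
* $m$ is harmonic outside $Z=S_0\cup\{0\}$.

For border aggregation, the identity $\Delta g_S=\lambda_S$ follows by decomposing the walk at its last step.

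Let $(E_x)_{x\in\mathbb Z^d}$ be independent exponential variables of mean one, called *clocks*. Define a right-continuous increasing process $S_t$, with $g_t=g_{S_t}$ and $\lambda_t=\lambda_{S_t}$, by adding each site $x\notin S_0$ at time
$$T_x=\inf\Big\{t:\int_0^t\lambda_{t'}(x)\,dt'\ge E_x\Big\}.$$
Put $T_x=0$ on $S_0$. By lack of memory, $S_t$ is the Markov chain that adds $x$ at rate $\lambda_S(x)$, so its jump chain is the original model. It does not explode, since in DLA the total rate is at most $6|S|$. By construction,
$$\int_0^\infty\lambda_t(x)\,dt\le E_x\qquad\text{for every }x.\tag{1}$$

Call $x$ *added* if $0<T_x<\infty$. Its *parent* $p(x)$ is a neighbour with the smallest value of $T$. Its *ancestry* $x,p(x),p^2(x),\dots$ is a self-avoiding path with decreasing times, which ends on reaching $S_0$.

An added site $x\ne0$ lies in $\partial S_t$ exactly when $T_{p(x)}\le t<T_x$. During this interval its rate $\lambda_t(x)=\frac1{2d}\sum_{y\sim x}g_t(y)$ is nonincreasing. Denote the initial rate by
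$$v(x)=\frac1{2d}\sum_{y\sim x}g_{T_{p(x)}}(y).$$
Then
$$0<v(x)\le m(x),\qquad T_x-T_{p(x)}\ge \frac{E_x}{v(x)}.\tag{2}$$

In border aggregation, let $T_*$ be the time at which the origin is added. The total rate equals $1$ until then. Hence, given $\xi_N$, the time $T_*$ is a sum of $\xi_N$ independent mean-one exponentials. Markov's inequality gives
$$\mathbb P(\xi_N\le n)\le2\,\mathbb P(T_*\le2n).\tag{3}$$

The *total clock* of a path is the sum of the clocks of its sites.

**Lemma 4.** There is $c_0=c_0(d)>0$ such that, for every $z$ and $n$, the following holds with probability at least $1-e^{-n}$. Every $n$-path from $z$ has at least $n/2$ sites with $E_x\ge2c_0$, and hence has total clock at least $c_0n$.

*Proof.* A union bound over paths and subsets of their sites bounds the failure probability by $(2d)^n2^n(2c_0)^{n/2}$. Take $c_0$ small. ∎

## 3. Proof of Theorem 1 for $d\ne3$

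Fix $a>0$ such that $K$ contains the open Euclidean ball of radius $8a$ about $0$. Let $\delta(x)=\operatorname{dist}(x,S_0)$, and take $N$ large.

**Lemma 5.** In border aggregation:

(a) For each $\eta>0$, we have $\lambda_t(x)\le C_\eta N^{1-\gamma}$ for all $t$ and all $|x|\ge\eta N$.

(b) If $d\ge3$, $x\in D$ and $\delta(x)\le aN$, then $m(x)\le C\delta(x)N^{1-d}$.

*Proof.* By convexity, for each $z\in S_0$ there is a unit vector $u_z$ with $(y-z)\cdot u_z>0$ for all $y\in D$.

(a) For $d\ge3$, use $\lambda_t(x)\le m(x)\le G(x)$.

Let $d=2$ and $x\in\partial S_t$. Every site of $S_t$ is joined to $S_0$ within $S_t$. From every $z\in S_0$, some coordinate ray stays in the half-plane $(y-z)\cdot u_z\le0$, and hence in $S_0$. So $\bar S_t$ contains an infinite path from $x$.

The function $g_t$ is harmonic on $B(x,\eta N/2)\setminus\bar S_t$ and vanishes on $\bar S_t$. By (F1) it is at most $C_\eta$ on this ball and its boundary. By (F3), $g_t(y)\le C_\eta N^{-1/2}$ for $y\sim x$. Averaging over $y$ proves (a).

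(b) Let $R=aN$, let $z\in S_0$ be nearest to $x$, and put $f(y)=1+(y-z)\cdot u_z$. Stop a walk from $x$ when it leaves $D\cap B(x,R)$. Along the stopped walk, $0\le f\le3R$.

Since $\Delta|y-x|^2=1$ and $\Delta f^2=1/d$, the function
$$\phi(y)=|y-x|^2+d\,f(y)\big(3R-f(y)\big)$$
is harmonic. It is nonnegative along the stopped walk, and it is at least $R^2$ at the final site if that site lies in $D$. So the walk stops in $D$ with probability at most $\phi(x)/R^2\le3d(1+\delta(x))/R$.

The stopped walk stays at distance at least $5aN$ from the origin, where $m\le CN^{2-d}$. Also $m=0$ outside $D$. Optional stopping for $m$ proves (b). ∎

List the ancestry of the origin in reverse order as $y_0,y_1,\dots$, with $y_0\in S_0$. For $1\le i\le aN$ we have $\delta(y_i)\le i$ and $|y_i|\ge7aN$. By (2),
$$T_*\ge\sum_{1\le i\le aN}\frac{E_{y_i}}{v(y_i)}.\tag{4}$$

**The case $d=2$.** By Lemma 4, except with probability $CN^2e^{-aN}$, every $\lfloor aN\rfloor$-path starting in $D$ has total clock at least $cN$. By Lemma 5(a), $v(y_i)\le CN^{-1/2}$ in (4). Thus $T_*\ge cN^{3/2}$, and (3) finishes the proof.

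**The case $d\ge4$.** Call $(y_n,\dots,y_{2n-1})$ a *block* if $n$ is a power of two in $[\sqrt N,aN/2]$. There are at least $c\log N$ blocks, and they are disjoint.

By Lemma 4, except with probability $CN^de^{-\sqrt N}$, every block has total clock at least $c_0n$. On that block, $v\le m\le CnN^{1-d}$ by Lemma 5(b). Each block therefore contributes at least $cN^{d-1}$ to (4). Thus $T_*\ge cN^{d-1}\log N$, and (3) finishes the proof. ∎

## 4. Attachment rates in three dimensions

In this section $d=3$, and everything applies to both models.

### 4.1 Two estimates from potential theory

**Lemma 6 (quadratic growth).** Let $w\ge1$. Suppose that $U\ge0$ on $\mathbb Z^3$, that $U(z)=0$, and that $0\le\Delta U\le b$ on $B(z,2w)$. Then $U\le Cbw^2$ on $B(z,w)$.

*Proof.* Let $\tau$ be the exit time of the walk $X$ from $B(z,2w)$, and let $H(y)=\mathbf E_yU(X_\tau)$. Then
$$0\le H(y)-U(y)\le b\,\mathbf E_y\tau\le b(2w+1)^2.$$
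In particular $H(z)\le9bw^2$. Apply (F2) to $H$. ∎

Put
$$w(k)=\frac{\sqrt k}{\log^2k}.$$
This function is increasing for $k\ge e^4$.

**Lemma 7 (a Beurling estimate for thickened arms).** Let $2\le r\le R$. For each integer $k\in[r,R]$, let $z_k\in\mathbb Z^3$ satisfy $k\le|z_k|<k+1$. Put $W=\bigcup_kB(z_k,w(k))$. A walk started at a neighbour of $0$ leaves $B(0,R)$ before hitting $W$ with probability at most
$$C\,\frac{\log r}{\log R}.$$

*Proof.* Let $r_j=e^{j^2}$. Consider an integer $j$ with $r\le r_j$, $r_{j+1}\le R$ and $j\ge j_0$, where $j_0$ is a large absolute constant. Put
$$w=w(r_j)=e^{j^2/2}j^{-4},\qquad I=\mathbb Z\cap[2r_j,\,r_{j+1}/2].$$
For $k\in I$, let $F_k(y)$ be the average of $G(y-z)/\kappa_3$ over $z\in B(z_k,w)$. These balls lie in $W$, so $F=\sum_{k\in I}F_k$ is harmonic outside $W$. By (F1), $F_k\le C/w$ everywhere, and
$$\Big|F_k(y)-\frac1{|y-z_k|}\Big|\le\frac{Cw}{|y-z_k|^2}\qquad\text{when }|y-z_k|\ge2w.$$
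We need three bounds on $F$.

*For arbitrary $y$*, we have $|y-z_k|\ge\big||y|-k\big|-1$. The indices with $\big||y|-k\big|\le2w+1$ contribute $O(1)$ in total. Summing the remaining indices on each side of $|y|$ gives
$$F(y)\le C+2\sum_{0\le i\le r_{j+1}}\Big(\frac1{2w+i}+\frac{Cw}{(2w+i)^2}\Big)\le2\log\frac{r_{j+1}}w+C\le j^2+Cj.$$

*For $|y|\le r_j+1$*, we have $k/3\le|y-z_k|\le k+r_j+2$ for $k\in I$. Hence
$$F(y)\ge\sum_{k\in I}\Big(\frac1{k+r_j+2}-\frac{Cw}{k^2}\Big)\ge\log\frac{r_{j+1}}{r_j}-C\ge2j-C.$$

*For $|y|\ge r_{j+1}$*, every term is $O(1/r_{j+1})$, so $F(y)\le C$.

Start a walk at a site $y$ with $|y|\le r_j+1$. Let $q$ be the probability that it hits $W$ no later than it leaves $B(0,r_{j+1})$. Optional stopping gives $2j-C\le q(j^2+Cj)+C$, so
$$q\ge\frac2j-\frac C{j^2}.$$

Put $j_1=\max(j_0,\lceil\sqrt{\log r}\,\rceil)$ and $j_2=\lfloor\sqrt{\log R}\rfloor$. If $j_2\le j_1$, then $\log R\le C\log r$ and there is nothing to prove. Otherwise, apply the strong Markov property at the exit times of the balls $B(0,r_j)$. The probability in the lemma is at most
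$$\exp\Big(-\sum_{j=j_1}^{j_2-1}\Big(\frac2j-\frac C{j^2}\Big)\Big)\le C\Big(\frac{j_1}{j_2}\Big)^2\le C\frac{\log r}{\log R}.\qquad∎$$

### 4.2 Regularity of the clocks

Let $s_0$ be a large power of two, to be fixed in Proposition 9. A *scale* is a power of two $s\ge s_0$.

Call a site $y$ *$s$-bad* if $E_y>\log^2s$, or if some $s$-path from $y$ has total clock less than $c_0s$. Call $x$ *$s$-tainted* if $B(x,3s)$ contains an $s$-bad site. The latter event depends only on the clocks in $B(x,4s)$. By Lemma 4, its probability is at most
$$q_s=Cs^3e^{-\log^2s}.$$

Define
$$\rho(x)=\max\Big\{s_0,\ \sup\{3s-|x-y|:\ s\text{ is a scale and }y\text{ is }s\text{-bad}\}\Big\}.$$
By Borel–Cantelli, $\rho$ is almost surely finite everywhere. It is $1$-Lipschitz, and $\rho(x)=s_0$ unless $x$ is tainted at some scale.

If $s\ge\rho(x)$ is a scale, then $B(x,2s)$ contains no $s$-bad site. For an integer $n\ge2\rho(x)$, apply this to the scale in $[n,2n)$ and to the scale in $[n/2,n)$. We obtain:

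* **(R1)** $E_y\le\log^2(2n)$ for all $y\in B(x,2n)$.
* **(R2)** Every $(n-1)$-path from a neighbour of $x$ has total clock at least $c_0n/2$.

The next lemma is proved by a counting argument of the kind used for greedy lattice animals [CGGK].

**Lemma 8.** If $s_0$ is large enough, there are $c,C>0$ such that, for every $z$ and $n$, the following holds with probability at least $1-Ce^{-c\log^2n}$. Every $n$-path $\pi$ from $z$ satisfies
$$\sum_{x\in\pi}\frac{E_x}{\log\rho(x)}\ge cn.\tag{5}$$

*Proof.* Fix a scale $s$, and suppose that some $n$-path from $z$ has at least $n/s$ sites that are $s$-tainted. Greedy selection gives $k=\lceil n/(17^3s^4)\rceil$ of these sites at mutual distances at least $8s$. List them in their order along the path as $u_1,\dots,u_k$, and put $u_0=z$.

We have $\sum_i\|u_i-u_{i-1}\|_1\le n$. The number of possible lists is therefore at most
$$2^{3k}\binom{n+3k}{3k}\le(Cs^{12})^k.$$
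For a fixed list, the $k$ events that $u_i$ is $s$-tainted are independent. Hence our supposition has probability at most
$$(Cs^{12}q_s)^k\le\exp\big(-\tfrac k2\log^2s\big),$$
provided $s_0$ is large.

Sum this over all scales, using $k\ge c\sqrt n$ when $s\le n^{1/8}$ and $k\ge1$ otherwise. The sum is at most $Ce^{-c\log^2n}$.

Outside these events, every $n$-path from $z$ has at most $\sum_sn/s=2n/s_0\le n/4$ sites with $\rho>s_0$. On the event of Lemma 4, at least $n/4$ of its sites then have both $\rho=s_0$ and $E_x\ge2c_0$. This gives (5). ∎

### 4.3 The key estimate

Recall that $Z=S_0\cup\{0\}$. Put
$$h(x)=\operatorname{dist}(x,Z),\qquad\mu(x)=\frac{m(x)}{\log(2+h(x))}.$$

**Proposition 9.** There are absolute constants $s_0$ and $M$ such that Lemma 8 holds and, almost surely, every added site $x\ne0$ satisfies
$$v(x)\le M\,\mu(x)\log\rho(x).\tag{6}$$

*Proof.* In this proof, $c$ and $C$ depend on neither $M$ nor $s_0$. We fix the clocks and use induction on the order in which sites are added.

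Let $x\neq0$ be added, and assume (6) for all earlier added sites. Write $h=h(x)$, $\rho=\rho(x)$, $\mu=\mu(x)$ and $t=T_{p(x)}$.

If $h\le\rho^8$, then (2) gives $v(x)\le m(x)\le9\mu\log\rho$, which suffices when $M\ge9$. So assume $h>\rho^8$, and put $R=h^{1/4}$. Then $R>\rho^2\ge s_0^2$.

Let $x_i=p^i(x)$. The ancestry of $x$ ends at distance at least $h$ from $x$. For each integer $k\in[2\rho,R]$, let $n=n(k)$ be the first index with $|x_n-x|\ge k$, and put $z_k=x_n$. Since the ancestry is self-avoiding and $s_0$ is large,
$$k\le|z_k-x|<k+1,\qquad k\le n\le|B(x,k)|\le27R^3\le h/4.$$

*Step 1: the site $z_k$ is old at time $t$.* Let $1\le i<n$. Then $|x_i-x|<h/4$, so $x_i$ is a nonzero added site and $h(x_i)\ge3h/4$. Since $m$ is harmonic on $B(x,h)$, (F2) gives $\mu(x_i)\le C\mu$. Also $\rho(x_i)\le\rho+n\le2n$.

The induction hypothesis now gives $v(x_i)\le CM\mu\log n$. By (2) and (R2),
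$$t-T_{z_k}\ge\sum_{i=1}^{n-1}\frac{E_{x_i}}{v(x_i)}\ge\frac{cn}{M\mu\log n}.\tag{7}$$

*Step 2: the field is small near $z_k$.* Define
$$U(y)=\int_{T_{z_k}}^tg_{t'}(y)\,dt'.$$
Then $U\ge0$ and $U(z_k)=0$.

For large $s_0$ we have $1\le w(k)\le k/2$. So $B(z_k,2w(k))$ is contained in $B(x,2n)$, which does not contain the origin. On this ball, (1) and (R1) give
$$0\le\Delta U(y)=\int_{T_{z_k}}^t\lambda_{t'}(y)\,dt'\le E_y\le\log^2(2n).$$
By Lemma 6, $U\le Cw(k)^2\log^2n$ on $B(z_k,w(k))$.

Since $g$ decreases in time, $(t-T_{z_k})g_t\le U$. Using (7) and $w(k)^2\le w(n)^2=n/\log^4n$, we obtain
$$g_t\le CM\mu\,\frac{w(k)^2\log^3n}{n}\le CM\mu\qquad\text{on }B(z_k,w(k)).\tag{8}$$

*Step 3: these balls screen $x$.* Let $W$ be the union of the balls in (8), over the integers $k\in[2\rho,R]$. Start a walk at $y\sim x$, and stop it when it hits $W$ or leaves $B(x,R)$.

The function $g_t$ is subharmonic on $B(x,R)$. By (F2), $g_t\le m\le Cm(x)$ on $B(x,h/2)$. Optional stopping, (8) and Lemma 7 give
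$$g_t(y)\le CM\mu+Cm(x)\frac{\log(2\rho)}{\log R}\le C_1M\mu+C_1\mu\log\rho,$$
where $C_1$ is an absolute constant. Averaging over $y\sim x$ gives the same bound for $v(x)$.

Take $M=\max(9,2C_1)$. Take $s_0$ large enough for Lemma 8 and the steps above, and so that $\log s_0\ge2C_1$. Each of the two terms is then at most $\frac12M\mu\log\rho$. This proves (6). ∎

## 5. The three-dimensional theorems

### Proof of Theorem 1 for $d=3$

Use the blocks $(y_n,\dots,y_{2n-1})$ from Section 3. By Lemma 8 and a union bound over starting sites and block lengths, all blocks satisfy (5), except with probability at most $e^{-c\log^2N}$.

On a block, $h(y_i)=\delta(y_i)\le2n$. The function $u/\log(2+u)$ is increasing for $u>0$, and $n\ge\sqrt N$. Lemma 5(b) therefore gives
$$\mu(y_i)\le\frac{Cn}{N^2\log N}.$$
By (6) and (5), each block contributes at least $cN^2\log N$ to (4). There are at least $c\log N$ blocks, so $T_*\ge cN^2\log^2N$. Now apply (3). ∎

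### Proof of Theorem 2

For DLA, $m=1$ and $h(x)=|x|$. Let $\sigma_R$ be the first time that $S_t$ contains a site of norm at least $R$. By Lemma 8 and Borel–Cantelli, almost surely, for all large integers $R$, every $R$-path starting in $B(0,4R)$ satisfies (5).

Let $x$ be the site added at time $\sigma_{3R}$, and put $x_i=p^i(x)$. The sites $x_0,\dots,x_R$ all have norm at least $2R$. In particular $T_{x_R}\ge\sigma_R$. By (2), (6) and (5),
$$\sigma_{3R}-\sigma_R\ge\sum_{i=0}^{R-1}\frac{E_{x_i}}{v(x_i)}\ge cR\log R.\tag{9}$$

Let $\Lambda_t=\sum_y\lambda_t(y)$ be the total rate, which is the capacity of $\bar S_t$. For $t\ge\sigma_R$, connectedness gives sites $z_k\in S_t$ with $k\le|z_k|<k+1$ for $1\le k\le R$.

The last-exit decomposition gives $\sum_yG(z_k-y)\lambda_t(y)=1$ for each $k$. By (F1), $\sum_kG(z_k-y)\le C\log R$ for every $y$. Summing over $k$ yields the standard bound $\Lambda_t\ge cR/\log R$. Together with (9), this gives
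$$\int_0^{\sigma_{3R}}\Lambda_t\,dt\ge cR^2.$$

The integrals of $\Lambda_t$ between consecutive jumps are independent mean-one exponentials. By the strong law, almost surely the integral up to the $n$th jump is at most $2n$ for all large $n$. Hence, for all large $R$, at least $cR^2/2$ particles are needed to reach radius $3R$. This is the assertion of Theorem 2. ∎

## 6. The lower tail: proof of Theorem 3

Here $D=B(0,N)$. Fix $\eta\in(0,1/4)$; it will tend to $0$ after $N\to\infty$.

### Upper bound

Put $\ell=\lfloor(1-\eta)N\rfloor$. The sites $y_1,\dots,y_\ell$ of the reversed ancestry of the origin have norm at least $\eta N$. If $T_*\le2N^\beta$, then by (2) and Lemma 5(a) their total clock is at most $b=C_\eta N^{1+\beta-\gamma}$.

A sum of $\ell$ independent clocks is at most $b$ with probability at most $b^\ell/\ell!$. So (3) gives
$$\mathbb P(\xi_N\le N^\beta)\le2|D|(2d)^\ell\frac{b^\ell}{\ell!}\le2|D|\big(C_\eta N^{\beta-\gamma}\big)^\ell.$$
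Letting $N\to\infty$ and then $\eta\to0$ gives the upper bound.

### Lower bound

We force a straight arm to grow along the *axis*, which consists of the sites $o_k=k\mathbf e_1$ for $0\le k\le N$. Call $k$ *middle* if $\eta N\le k\le(1-\eta)N$. Writing points as $(u_1,u_\perp)$, put
$$\mathcal C_\alpha=\{u:u_1\ge1,\ |u_\perp|\le2+\alpha u_1\},$$
$$O_k=\{o_k\}\cup(o_k+\mathcal C_\alpha)\cup\{u:|u|\ge(1-\eta/2)N\}.$$

**Lemma 10.** There is $\alpha=\alpha(\eta)>0$ such that, for large $N$ and every middle $k$, a walk from $0$ first hits $O_k$ at $o_k$ with probability at least $N^{1-\gamma-\eta}$.

*Proof.* By path reversal, it suffices to prove this bound for the probability that a walk from $o_k$ reaches $0$ before returning to $O_k$.

Let $V_r$ be the open Euclidean ball with centre $-r\mathbf e_1$ and radius $r/4$. Put $\nu=1/2$ if $d=2$, and $\nu=0$ otherwise. Let $L\ge4$. Brownian motion started in the closure of $V_1$ enters $V_L$, before touching $[0,\infty)\mathbf e_1$ or reaching norm $2L$, with probability at least $2c_*L^{-\nu}$, where $c_*=c_*(d)>0$. For $d\ge3$ this holds because lines are polar. For $d=2$ it follows by applying $z\mapsto\sqrt z$ and the gambler's ruin estimate. Fix $L$ so large that $c_*\ge L^{-\eta/2}$.

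A successful Brownian path stays at positive distance from the half-line. Donsker's theorem and compactness of the set of starting points therefore give $\alpha>0$ and an integer $r_0$ with the following property. For $r\ge r_0$, a walk from any site of $V_r$ enters $V_{Lr}$, before hitting $\mathcal C_\alpha\cup\{0\}$ or leaving $B(0,2Lr)$, with probability at least $L^{-\nu-\eta/2}$.

From $o_k$, take $r_0$ steps in direction $-\mathbf e_1$. Then iterate the last estimate, translated by $o_k$, up to a scale $r\in[\eta N/(8L),\eta N/8]$. The walk reaches $o_k+V_r$ without returning to $O_k$ with probability at least $c_\eta N^{-\nu-\eta/2}$.

The convex set $\{u:u_1<k,\ |u|<(1-\eta/2)N\}$ is disjoint from $O_k$. It contains $B(0,\eta N/2)$ and the ball of radius $r/2$ about the current position. By Donsker's theorem, the walk reaches $B(0,\eta N/4)$ inside this set with probability at least $c_\eta$. By (F4), it then hits $0$ before leaving $B(0,\eta N/2)$ with probability at least $c_\eta N^{2-d}/\log N$.

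Multiply these bounds and use $2-d-\nu=1-\gamma$. ∎

Consider the event $\mathcal E$ defined by the following conditions.

1. $E_{o_k}\le N^{\beta-\gamma-2\eta}$ for middle $k$, and $E_{o_k}\le N^{-5d}$ for the other $k<N$.
2. Every off-axis clock in $D$ is at least $N^{-2d}$. Those within distance $\log^2N$ of the axis are at least $N^{-\eta}$.
3. Every off-axis $n$-path in $D$ with $n\ge\log^2N$ has total clock at least $c_0n$.

Condition 2 has probability $e^{-o(N)}$. Condition 3 has probability $1-o(1)$ by Lemma 4. Both are increasing events in the off-axis clocks, so they are positively correlated by Harris's inequality, and they are independent of condition 1. Hence, for large $N$,
$$\mathbb P(\mathcal E)\ge\exp\big(-(\gamma-\beta+C\eta)N\log N\big),\tag{10}$$
where $C$ does not depend on $\eta$.

Conditions 2 and 3 imply that every off-axis $n$-path in $D$ starting next to the axis has total clock at least $nN^{-\eta}$.

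Put $\theta=N^{\beta-1-\eta}$. We claim that on $\mathcal E$ the sites $o_{N-1},\dots,o_0$ are added in this order, and that $T_{o_k}-T_{o_{k+1}}$ is at most $\theta$ for middle $k$ and at most $N^{-4d}$ for the other $k$. We prove this by downward induction on $k$.

*The outer indices, $k>(1-\eta)N$.* Suppose that $o_{k+1}\in S_t$ and that all sites of $S_t$ have norm at least $k+1$. Then $\bar S_t$ misses $B(0,k)$, so $\lambda_t(o_k)\ge N^{-d}$ by (F4). As long as this holds, condition 1 limits the wait for $o_k$ to $N^{-4d}$.

All rates are at most $1$, so no off-axis site can be added before time $N^{-2d}$. Since $N^{1-4d}<N^{-2d}$, the claim follows for the outer indices.

*The middle indices.* Let $T_{o_{k+1}}\le t\le T_{o_{k+1}}+\theta$ and $t<T_{o_k}$. Put $\epsilon_N=C_\eta N^{\beta-\gamma}$, with the constant from Lemma 5(a). We show that $S_t$ is contained in
$$Q_k=\{u:|u|\ge(1-\eta/4)N\}\ \cup\bigcup_{k<j\le N}\{u:|u-o_j|\le\epsilon_N(j-k)\}.$$
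Since $\epsilon_N\to0$, all lattice sites of $Q_k$ have norm at least $k+1$.

Suppose that some site outside $Q_k$ is added by time $t$, and let $y$ be the first. It has a neighbour in $Q_k$, so $|y|\ge k\ge\eta N$. It is off the axis, since $t<T_{o_k}$. Follow its ancestry until it first reaches $S_0$ or the axis, say after $n$ steps. Lemma 5(a) applies to the $n$ off-axis sites traversed. There are two cases.

* The ancestry reaches $S_0$. By (2), the total clock of these sites is at most $C_\eta N^{1-\gamma}\cdot N\theta=o(N)$. Condition 3 gives $n=o(N)$.
* The ancestry reaches $o_j$ with $j>k$. By (2), $nN^{-\eta}\le C_\eta N^{1-\gamma}(j-k)\theta$. This says that $n\le\epsilon_N(j-k)$.

In both cases $y\in Q_k$, a contradiction.

Thus $S_t\subset Q_k$, which implies $\bar S_t\subset O_k$ for large $N$. Lemma 10 gives $\lambda_t(o_k)\ge N^{1-\gamma-\eta}$. By condition 1, the wait for $o_k$ is at most $\theta$.

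*The inner indices, $k<\eta N$.* Let $k_0$ be the smallest middle index. By the previous step, every site that had a positive rate before time $T_{o_{k_0}}$ has norm at least $k_0$. By condition 2, no other off-axis site can be added in the next $N^{1-4d}$ units of time. The argument for the outer indices therefore applies to every $k<k_0$; for $k=0$ the rate is $1$. This proves the claim.

On $\mathcal E$ we now have $T_*\le N\theta=N^{\beta-\eta}$. Particles arrive at rate one, so
$$\mathbb P\big(T_*\le N^{\beta-\eta},\ \xi_N>N^\beta\big)\le\mathbb P\big(\mathrm{Poisson}(N^{\beta-\eta})>N^\beta\big)\le e^{-N^\beta}.$$
Since $\beta>1$, this is negligible compared with (10). Hence $\mathbb P(\xi_N\le N^\beta)\ge\frac12\mathbb P(\mathcal E)$ for large $N$. Letting $\eta\to0$ completes the proof of Theorem 3. ∎

## References

[Ca] L. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998).

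[CF] C. Cooper and A. Frieze, Diffusion limited aggregation in the layers model, arXiv:2312.12326.

[CGGK] J. T. Cox, A. Gandolfi, P. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, *Ann. Appl. Probab.* 3 (1993).

[DJ] A. Dembo and M. Junge, Diffusion-limited aggregation: boundary, vacancies and shape exclusion, arXiv:2610.37625.

[JT] S. Janson and D. Thacker, Continuous time digital search tree and a border aggregation model, arXiv:2004.13957.

[K1] H. Kesten, How long are the arms in DLA?, *J. Phys. A* 20 (1987), L29–L33.

[K2] H. Kesten, Hitting probabilities of random walks on $\mathbb Z^d$, *Stochastic Process. Appl.* 25 (1987), 165–184.

[K3] H. Kesten, Upper bounds for the growth rate of DLA, *Physica A* 168 (1990), 529–535.

[L] G. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[LL] G. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

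[LP1] L. Levine and Y. Peres, Internal erosion and the exponent 3/4, manuscript, 2007.

[LP2] L. Levine and Y. Peres, Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile, *Potential Anal.* 30 (2009), 1–27.

[LS] I. Losev and S. Smirnov, How long are the arms in DBM?, arXiv:2307.14931.

[TV] D. Thacker and S. Volkov, Border aggregation model, *Ann. Appl. Probab.* 28 (2018), 1604–1633. Statements are quoted from arXiv:1702.01077.
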